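# Loss of boundary regularity in hardening elastoplasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In quasistatic von Mises plasticity with linear kinematic hardening, the stress is known to be $H^1$ in the interior and to have almost $3/5$ of a derivative up to the boundary. We prove that $H^1$ regularity up to the boundary is false. It fails at a flat clamped boundary, for every homogeneous isotropic material, with zero initial data and a load in $C^\infty([0,T];L^2)$. For loads of class $C^k$ in time, a positive fraction of a derivative can be lost. Consequently, lowest-order finite elements need not converge with first order. We also raise the known exponent from $3/5$ to $2/3$ for clamped bodies with any convex yield set, and deduce a convergence rate with no regularity assumption on the solution.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain. Write $\varepsilon(u)$ for the symmetric gradient and $e_D$ for the trace-free part of a matrix $e$. The displacement $u$ and the trace-free plastic strain $p$ satisfy
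$$\sigma=\mathbb C(\varepsilon(u)-p),\quad s=\sigma_D-\beta p,\quad |s|\le1,\quad \dot p=\lambda s,\quad\lambda\ge0,\quad\lambda(1-|s|)=0,\tag{1.1}$$
$$-\operatorname{div}\sigma=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\qquad (u,p)(0)=0.\tag{1.2}$$
Here $\mathbb Ce=e_D+\kappa(\operatorname{tr}e)I$, and $\kappa,\beta>0$ are arbitrary. After scaling, this is the general isotropic von Mises material with linear kinematic hardening.

For $f\in W^{1,\infty}(0,T;H^{-1})$ with $f(0)=0$ there is a unique solution, and
$$\|(\dot u,\dot p)\|_{L^\infty(H^1_0\times L^2)}\le C\|\dot f\|_{L^\infty(H^{-1})}.\tag{1.3}$$
The solution in $C([0,T];H^1_0\times L^2)$ depends continuously on $f\in W^{1,1}(0,T;H^{-1})$; see [HR].

Stefanelli [St] proved convergence of space-time discretizations by a variational principle, without a spatial rate. Rates require spatial regularity, which the classical error estimates [HR] assume. The basic question is whether $L^2$ loads give $u(t)\in H^2(\Omega)$ and $\sigma(t)\in H^1(\Omega)$, as they do in linear elasticity.

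### Previous results

Interior $H^1$ regularity of the stress is due to Seregin [Se1]. Tangential derivatives are in $L^2$ up to the boundary [AN, Kn, FL]. Neff and Knees [NK] proved full boundary regularity for a single time increment. For the evolution problem, the following orders of differentiability of the stress up to the boundary are known.

| Authors | Order |
|---|---|
| Alber and Nesenenko [AN] | any order below $1/3$ |
| Knees [Kn] | any order below $1/2$ |
| Frehse and Löbach [FL] | some order above $1/2$ |
| Bulíček, Frehse and Specovius-Neugebauer [BFS] | any order below $3/5$ |

The last paper treats the von Mises condition, obtains any order below $1/5$ for the stress rate, and describes the optimal boundary regularity as open. See also the survey [GKNT]. The authors of [BFS] point to negative examples in [Se2] and [Kn]. To my knowledge, these concern perfect plasticity and the time derivative of the solution, respectively.

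### New results

**Theorem 1.** *Suppose that $\Omega$ coincides with $\{x_3>0\}$ near the origin. Let $\kappa,\beta,T>0$.*

*(a) There is $f\in C^\infty([0,T];L^2(\Omega))$ with $f(0)=0$ such that, for every $t\in(0,T]$,*
$$\sigma(t)\notin H^1(\Omega),\qquad p(t)\notin H^1(\Omega),\qquad u(t)\notin H^2(\Omega).$$

*(b) For every $k\ge1$ there are $\delta>0$ and $f\in C^k([0,T];H^\delta(\Omega))$ with $f(0)=0$ such that none of $\sigma(t),p(t),\nabla u(t)$ belongs to $H^{1-\delta}(\Omega)$, for any $t\in(0,T]$.*

*(c) If $\Omega$ is also smooth, then $\sigma\notin L^\infty(0,T;H^1(\Omega))$ for a residual set of loads in $\{f\in C^\infty([0,T];L^2):f(0)=0\}$.*

The loads in (a), and those in (b) with $k\ge2$, satisfy the hypotheses on the data in [BFS]. The solutions in (a) and (b) vanish outside a small neighbourhood of the origin, so the rest of the boundary plays no role.

**Corollary 2.** *Let $\Omega$ be a cube. Let $S_h$ be the piecewise constant fields on shape-regular, quasi-uniform tetrahedral meshes of size $h=2^{-i}h_0$. For the load in (a) and every $t>0$,*
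$$h^{-1}\operatorname{dist}_{L^2}(\sigma(t),S_h)\to\infty .$$
*For the load in (b), $\limsup_{h\to0} h^{\delta-1}\operatorname{dist}_{L^2}(\sigma(t),S_h)=\infty$.*

Thus the standard method, with piecewise affine $u$ and piecewise constant $p$, is not of first order for these loads, whatever the time step.

For the positive result, let $W(e,z)$ be any positive definite quadratic form in the strain $e$ and finitely many internal variables $z$. Let $K\ni0$ be any closed convex set. Replace $p$ by $z$ and (1.1) by
$$\sigma=\partial_eW(\varepsilon(u),z),\qquad s=-\partial_zW(\varepsilon(u),z)\in K,\qquad \dot z\cdot(s-\tilde s)\ge0\quad\forall\tilde s\in K.\tag{1.4}$$
This is the fully coercive case of [St], and the well-posedness statements above still hold. It includes kinematic and combined kinematic-isotropic hardening.

**Theorem 3.** *Let $\Omega\subset\mathbb R^d$ be bounded and smooth. Let $f\in W^{1,2}(0,T;L^2)\cap W^{2,1}(0,T;H^{-1})$ with $f(0)=0$, and let $(u,z)$ solve (1.2), (1.4).*

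*(a) The fields $\nabla u,z,\sigma$ belong to $L^\infty(0,T;B^{2/3}_{2,\infty}(\Omega))$. Their time derivatives belong to $B^{1/3}_{2,\infty}(\Omega;L^2(0,T))$.*

*(b) Let $V_h\subset H^1_0$ be a closed subspace and $\eta=\sup_t\operatorname{dist}_{H^1}(u(t),V_h)$. The implicit Euler-Galerkin solution in $V_h\times L^2$ satisfies*
$$\max_i\|(u,z)(i\Delta t)-(u^i,z^i)\|_{H^1\times L^2}\le C(\Delta t+\eta^{2/3}).$$
*If $\operatorname{dist}_{H^1}(v,V_h)\le Ch\|v\|_{H^2}$ on $H^2\cap H^1_0$, the error is at most $C(\Delta t+h^{4/9})$.*

For piecewise affine $V_h$ the fields $z^i$ are automatically piecewise constant, so (b) covers the standard method. The usual energy argument gives $\eta^{1/2}$ in place of $\eta^{2/3}$.

For (1.1)–(1.2) with the loads of Theorem 3, the optimal exponent therefore lies in $[2/3,1)$. We do not determine its value. Our counterexamples do not cover loads that are smooth in space, or purely isotropic hardening.

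**Idea of the counterexample.** We drive the stress about $N$ times around a loop on the yield surface without plastic flow. Free solutions of the linearized problem conserve energy. A boundary identity, (3.6) below, shows that their normal derivatives can nevertheless grow by a factor $\sqrt N$. The effect resembles the critical reflection of internal waves [BDS], although no result from that theory is used. We then turn these linear solutions into exact, compactly supported solutions of (1.1) and add up rescaled copies.

Throughout, $c,C>0$ are constants independent of $N$.

## 2. A loop on the yield surface

Put $n=e_3$ and $a\odot b=\frac12(a\otimes b+b\otimes a)$. The products $\cdot$ and $:$ are bilinear, also for complex arguments. Let $\mathcal V$ be the span of the orthonormal trace-free matrices
$$E_1=\sqrt2\,e_1\odot n,\qquad E_2=\sqrt2\,e_2\odot n,\qquad E_3=6^{-1/2}\operatorname{diag}(-1,-1,2).$$
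A single index on an element of $\mathcal V$ denotes its coordinate in this basis. For $Z\in\mathcal V$ define
$$a(Z)=\Big(\sqrt2Z_1,\ \sqrt2Z_2,\ \frac{\sqrt{2/3}}{\kappa+2/3}Z_3\Big),\qquad \Sigma(Z)=\mathbb C(n\odot a(Z))-Z .$$
Set $m=\kappa/(\kappa+2/3)$, and let $L=\operatorname{diag}(\beta,\beta,\beta+m)$ act on $\mathcal V$. Direct computation gives
$$\Sigma(Z)=\sqrt{3/2}\;mZ_3\operatorname{diag}(1,1,0),\qquad\Sigma(Z)n=0,\qquad \Sigma(Z)_D-\beta Z=-LZ.\tag{2.1}$$

Our loop in the unit sphere of $\mathcal V$ is
$$\nu(t)=\big(r\cos t,\ r\sin t,\ \sqrt{1-r^2}\big),\qquad r=r(t)=\tfrac16(2+\cos t).$$
It satisfies $\nu(t)\cdot\nu(t')\ge\frac12$ for all $t,t'$. As a $3\times3$ matrix, $\nu(t)$ is invertible, since its determinant is $6^{-1/2}\nu_3(\nu_3^2/3+r^2/2)$.

Put $D=\nu\cdot L\nu=\beta+m(1-r^2)$ and consider
$$\dot Z=-D^{-1}(\dot\nu\cdot LZ)\,\nu .\tag{2.2}$$

**Lemma 4.** *The complex solutions of (2.2) have the following properties.*

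*(i) $|Z(t)|\le C(1+|t-t'|)\,|Z(t')|$.*

*(ii) $\max_{[0,2\pi]}|Z_3|\ge c|Z(0)|$.*

*(iii) There is a solution, bounded with all its derivatives, such that $\nu\cdot LZ=0$ and*
$$\int_0^t\operatorname{Im}(\bar Z_3\dot Z_1)\ge ct-C\qquad(t\ge0).$$

*Proof.* The quantity $\nu\cdot LZ$ is constant. For real solutions,
$$\tfrac d{dt}(Z\cdot LZ)=-2D^{-1}(\dot\nu\cdot LZ)(\nu\cdot LZ).$$
This proves (i).

Suppose $Z_3\equiv0$ on $[0,2\pi]$. Since $\nu_3>0$, we get $\dot\nu\cdot LZ\equiv0$. Thus $Z$ is constant and $Z_1\dot\nu_1+Z_2\dot\nu_2\equiv0$. The curve $(\nu_1,\nu_2)$ is not contained in a line, so $Z=0$. Equivalence of norms in finite dimension gives (ii).

For (iii), take real solutions $X,Y$ that initially form an $L$-orthonormal basis of the plane $\nu\cdot LZ=0$. They remain such a basis for all times. Since $X,Y,D^{-1/2}\nu$ is $L$-orthonormal, we may choose the sign of $Y$ so that
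$$X\times Y=(D\det L)^{-1/2}L\nu .$$
For $Z=X+iY$ we obtain
$$\operatorname{Im}(\bar Z_3\dot Z_1)=X_3\dot Y_1-Y_3\dot X_1=\frac{\nu_1}D\big[(X\times Y)\times L\dot\nu\big]_3=\frac{\beta^2}{\sqrt{\det L}}F(r(t))\cos t,$$
where $F(r)=r^3(\beta+m(1-r^2))^{-3/2}$. The right side is periodic. Its mean is positive, because $F$ is strictly increasing and hence
$$\int_0^{2\pi}\big(F(r(t))-F(\tfrac13)\big)\cos t\,dt>0.\qquad∎$$

## 3. Growth in the linearized problem

We consider fields of the form $e^{ix_1}v(t,y)$, with $y=x_3>0$. In this section a prime on a field denotes $\partial_y$, and $\|\cdot\|_j$ is the norm of $H^j(0,\infty)$. Put
$$\mathbf e(v)=n\odot v'+i\,e_1\odot v,\qquad\operatorname{Div}\tau=\tau'n+i\tau e_1 .$$
Given $g$ with values in $\mathbb C^3$ and $q$ with values in the complexification of $\mathcal V$, consider
$$\tau=\mathbb C\mathbf e(v)-q,\qquad-\operatorname{Div}\tau=g,\qquad v|_{y=0}=0.\tag{3.1}$$

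Integration by parts gives $2\|\mathbf e(v)\|_0^2\ge\|v\|_1^2$ on $H^1_0$, so (3.1) is uniquely solvable. For every $j\ge0$,
$$\|v\|_{j+1}+\|v'-a(q)\|_{j+1}+\|\tau-\Sigma(q)\|_{j+1}\le C_j(\|q\|_j+\|g\|_j).\tag{3.2}$$
Indeed, a bound on $\|v\|_{j+1}$ controls $\|\tau\|_j$, and the equation then controls $\|\tau n\|_{j+1}$. We have
$$\tau-\Sigma(q)=\mathbb C\big(n\odot(v'-a(q))\big)+i\,\mathbb C(e_1\odot v).$$
Since $\Sigma(q)n=0$ and $b\mapsto\mathbb C(n\odot b)n$ is invertible, this controls the other two terms of (3.2). It also bounds $\|v\|_{j+2}$ by $C(\|q\|_{j+1}+\|g\|_j)$. Induction proves (3.2).

The linearized evolution consists of (3.1) and
$$\dot q=\rho\,\nu,\qquad \nu:(\tau-\beta q)=0,\tag{3.3}$$
with an unknown complex scalar $\rho(t,y)$. Call $g$ *admissible* if it vanishes for $t\le0$, is smooth, and $\sup_t\|\partial_t^kg\|_j<\infty$ for all $j,k$.

**Lemma 5.** *For admissible $g$, the system (3.1), (3.3) has a smooth solution that vanishes for $t\le0$ and depends linearly and causally on $g$. The following hold, with constants depending on $g$ only through its bounds.*

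*(i) Each norm $\|\partial_t^k(v,q,\rho,\tau)(t)\|_j$ grows at most polynomially in $t$.*

*(ii) For $t'\le t$ we have $\|q(t)\|_0\le C(\|q(t')\|_0+1+t-t')$. If $g=0$ on $[t',t]$, then $\|q(t)\|_0\le C\|q(t')\|_0$.*

*(iii) $\|\dot q+D^{-1}(\dot\nu\cdot Lq)\nu\|_{j+1}\le C_j(1+\|q\|_j)$.*

*Proof.* Denote the stress in (3.1) by $\tau[q,g]$. Define $\mathcal Lq=\beta q-\Pi_{\mathcal V}\tau[q,0]$, where $\Pi_{\mathcal V}$ is the orthogonal projection onto $\mathcal V$. With $\tau=\tau[q,0]$,
$$\langle\mathcal Lq,q\rangle=\int_0^\infty\big(\mathbb C^{-1}\tau:\bar\tau+\beta|q|^2\big).$$
Thus $\mathcal L$ is self-adjoint and $\mathcal L\ge\beta$. By (2.1) and (3.2), $\mathcal L-L$ maps $H^j$ boundedly into $H^{j+1}$.

The scalar operator $\mathcal D\rho=\nu\cdot\mathcal L(\rho\nu)$ is therefore invertible on $L^2$, and
$$\mathcal D^{-1}-D^{-1}=-D^{-1}(\mathcal D-D)\mathcal D^{-1}.$$
By induction, $\mathcal D^{-1}$ is bounded on each $H^j$, and $\mathcal D^{-1}-D^{-1}$ maps $H^j$ into $H^{j+1}$. These operators are smooth and periodic in $t$.

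The constraint in (3.3) reads $\nu\cdot\mathcal Lq=\varphi$, where $\varphi=\nu:\tau[0,g]$. Differentiating it, we see that (3.3) is equivalent to
$$\dot q=\nu\,\mathcal D^{-1}(\dot\varphi-\dot\nu\cdot\mathcal Lq).\tag{3.4}$$
This is a linear ordinary differential equation in every $H^j$. Existence and (iii) follow. Next,
$$\tfrac d{dt}\langle\mathcal Lq,q\rangle=2\operatorname{Re}\langle\varphi,\rho\rangle\le C(1+\|q\|_0),$$
and the left side vanishes when $g=0$. This proves (ii).

Finally, (iii), Lemma 4(i) and variation of constants give
$$\|q(t)\|_{j+1}\le C(1+t)^2\sup_{t'\le t}(1+\|q(t')\|_j).$$
Together with (ii), (3.2) and (3.4), this proves (i). ∎

**Proposition 6.** *For every large $N\in2\pi\mathbb N$ there are times $0\le t_0<t_*\le2N$ and an admissible $g$ with the following properties. The bounds on $g$ are independent of $N$, and $g$ vanishes for $t\notin[t_0,t_0+2]$. At time $t_*$, each of $\tau_{11}'$, $q_3'$, $v_3''$ has $L^2(0,1)$ norm at least $c\sqrt N$.*

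*Proof.* **Step 1: a persistent force.** Let $Z$ be as in Lemma 4(iii). Write $a=a(Z)$, $\Sigma=\Sigma(Z)$ and $b=\nu a\in\mathbb C^3$. Set
$$\phi=\big(b_3+(b_3-ib_1)y\big)e^{-y},\qquad w=\nu^{-1}(i\phi',\ b_2e^{-y},\ \phi).$$
Then $w|_{y=0}=a$ and $\nu:\mathbf e(w)=(\nu w)_3'+i(\nu w)_1=0$.

Choose $\theta\in C_c^\infty(0,2)$ with $\sum_{l\in\mathbb Z}\theta(t-l)=1$, and put
$$g_l=\theta(t-l)\operatorname{Div}\mathbb C\mathbf e(w).$$
Let $(v,q,\tau)$ be the solution for the admissible force $\sum_{l\ge0}g_l$. For $t\ge1$, the fields $\tilde v=v+w$ and $\tilde\tau=\mathbb C\mathbf e(\tilde v)-q$ satisfy
$$\operatorname{Div}\tilde\tau=0,\qquad\nu:(\tilde\tau-\beta q)=0,\qquad\tilde v|_{y=0}=a.\tag{3.5}$$

**Step 2: a boundary identity.** Define
$$\mathcal E=\frac12\int_0^\infty\big(\mathbb C^{-1}\tilde\tau:\bar{\tilde\tau}+\beta|q|^2\big),\qquad \mathcal B=\operatorname{Re}\big(\mathbb C^{-1}\tilde\tau:\bar\Sigma+\beta q\cdot\bar Z\big)\Big|_{y=0}.$$
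We have $\mathbb C^{-1}\tilde\tau=\mathbf e(\tilde v)-q$ and $\mathbb C^{-1}\Sigma=n\odot a-Z$. Both $\dot q$ and $\dot Z$ are multiples of $\nu$, while $\tilde\tau-\beta q$ and $\Sigma-\beta Z$ are orthogonal to $\nu$. Hence all terms containing $\dot q$ or $\dot Z$ cancel when we differentiate. Using (3.5) and $\Sigma n=0$, we find
$$\dot{\mathcal E}=\operatorname{Re}\int_0^\infty\bar{\tilde\tau}:\mathbf e(\dot{\tilde v})=-\operatorname{Re}\big(\bar{\tilde\tau}n\cdot\dot a\big)\big|_{y=0},$$
$$\dot{\mathcal B}=\operatorname{Re}\big(\bar{\tilde\tau}n\cdot\dot a\big)\big|_{y=0}+\operatorname{Re}\big(i\,\bar\Sigma e_1\cdot\dot a\big).$$
By (2.1), the sum is
$$\frac d{dt}(\mathcal E+\mathcal B)=-\sqrt3\,m\operatorname{Im}(\bar Z_3\dot Z_1).\tag{3.6}$$

Lemma 4(iii) now gives $\mathcal E+\mathcal B\le C-ct$. On the other hand,
$$|\mathcal B|=\big|\operatorname{Re}\big(i\,\bar\Sigma e_1\cdot a+q(t,0)\cdot L\bar Z\big)\big|\le C(1+|q(t,0)|).$$
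Therefore
$$|q(t,0)|\ge c\big(t+\|q(t)\|_0^2\big)-C.\tag{3.7}$$

**Step 3: growth of the derivative.** Put $M=1+\|q(N)\|_0$. On $[N,N+2\pi]$, Lemma 5 shows that $\|q\|_0\le CM$ and that the trace $q(\cdot,0)$ solves (2.2) up to an error of size $CM$. Note that $M\le(N+M^2)/\sqrt N$. By (3.7), periodicity and Lemma 4(ii), for large $N$ there is $t_*\in[N,N+2\pi]$ with
$$|q_3(t_*,0)|\ge c(N+M^2).$$
The trace inequality $|h(0)|^2\le\|h\|_{L^2(0,1)}^2+2\|h\|_{L^2(0,1)}\|h'\|_{L^2(0,1)}$ yields
$$\|q_3'(t_*)\|_{L^2(0,1)}\ge c\,(N+M^2)^2/M\ge cN^{3/2}.$$

**Step 4: a short force.** At most $2N$ of the forces $g_l$ act before time $t_*$. By linearity, the solution for one of them satisfies $\|q_3'(t_*)\|_{L^2(0,1)}\ge c\sqrt N$. Take this force as $g$, with $t_0=l$. For its solution, Lemma 5(ii) gives $\|q(t_*)\|_0\le C$. The bounds for $\tau_{11}'$ and $v_3''$ follow from (3.2) with $j=0$, because $\Sigma(q)_{11}$ and $a(q)_3$ are nonzero multiples of $q_3$. ∎

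## 4. Exact solutions of the nonlinear problem

We work in $\mathbb R^3_+=\{x_3>0\}$ and write $x=(x',x_3)$. To a pair $(u,p)$ we associate its stress $\sigma=\mathbb C(\varepsilon(u)-p)$, its *load* $-\operatorname{div}\sigma$, and the quantity
$$\mathcal N(u,p)=\min\big\{\|\partial_3\sigma_{11}\|_{L^2},\ \|\partial_3p_{33}\|_{L^2},\ \|\partial_3^2u_3\|_{L^2}\big\}.$$

Define $\mathbf c(t)\in\mathbb R^3$ by $(n\odot\mathbf c)_D=\nu$. Then $(x_3\mathbf c(t),0)$ satisfies (1.1) with $s=\nu$ and $\lambda=0$. We perturb this solution. Since $\nu:\varepsilon(w)=\operatorname{div}(\nu w)$, errors in the yield condition can be corrected by solving a divergence equation.

Let $Q=\{|x'|<1+x_3,\ 0<x_3<1\}$. Let $\mathcal A$ be the space of $H^2(\mathbb R^3_+)$ functions supported in $\bar Q$. It is an algebra, and we use the same letter for matrix fields. Let $\mathcal U$ be the space of $H^3(\mathbb R^3_+)$ vector fields that are supported in $\bar Q$ and vanish on $x_3=0$.

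Fix $\chi\in C_c^\infty(B_{1/2})$ with $\chi\ge0$ and $\chi=1$ near $0$. Fix $\psi\in C_c^\infty(Q\setminus\bar B_{1/2})$ with $\psi\ge0$ and $\int\psi=1$.

**Lemma 7.** *There is a bounded linear map $\mathcal R:\mathcal A\to\mathcal U$ with $\operatorname{div}\mathcal Rh=h-\psi\int h$.*

*Proof.* Take an even smooth function $\phi$, supported in the unit disc, with integral one. Put $\mathcal Sh_0(x)=\int h_0(x'-x_3z)\phi(z)\,dz$. Let $\zeta(x_3)$ be a cutoff equal to one near $0$ and supported in $x_3<1$. Define
$$b=\zeta(x_3)\Big(x_3\,\mathcal S(h|_{x_3=0})+\tfrac12x_3^2\,\mathcal S(\partial_3h|_{x_3=0})\Big).$$
The two traces lie in $H^{3/2}$ and $H^{1/2}$, so Plancherel's theorem in $x'$ gives $\|b\|_{H^3}\le C\|h\|_{H^2}$. The function $b$ is supported in $\bar Q$. On $x_3=0$ it satisfies $b=0$, $\partial_3b=h$ and $\partial_3^2b=\partial_3h$.

Hence $h-\partial_3b-\psi\int h$ lies in $H^2_0(Q)$ and has mean zero. On the convex set $Q$, Bogovskii's operator is a bounded linear right inverse of the divergence from such functions into $H^3_0(Q)$ [Ga, §III.3]. Apply it and add $bn$. ∎

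From now on $k\ge1$ is fixed, and constants may depend on $k$.

**Proposition 8.** *For large $N\in2\pi\mathbb N$, let $t_0,t_*$ be as in Proposition 6 and put $I=[-3,t_*]$. There are $\omega\in[N^{-C},1]$ and $(w,p)\in C^\infty(I;\mathcal U\times\mathcal A)$, vanishing for $t\le-2$, such that:*

*(i) $(x_3\mathbf c+w,p)$ satisfies (1.1), and $\|(w,p)\|_{C^k(I;H^3\times H^2)}\le1$.*

*(ii) The load is $f^\flat+f^\sharp$, where $f^\flat$ vanishes for $t\notin[t_0,t_0+2]$ and*
$$\|f^\flat\|_{C^k(I;L^2)}\le C\omega,\qquad\|f^\sharp\|_{C^k(I;L^2)}\le N^{-k}\omega.$$

*(iii) $\mathcal N(w,p)(t_*)\ge c\sqrt N\,\omega$.*

*Proof.* Let $(v,q,\rho,\tau,g)$ be given by Proposition 6. We use a large frequency $R$ and put
$$\alpha=R^{-6},\qquad\omega=\alpha R^{1/2}.$$
The letter $P$ denotes bounds of the form $N^C$ that are *independent of $R$*. Only finitely many occur. We take $R$ to be a fixed power of $N$ so large that $R^{1/2}\ge N^kP$ for all of them. Norms include the $C^k(I)$ norm in time unless a time is specified.

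**Step 1: localization.** For a profile $h(t,y)$ put
$$[h]=\chi(x)\operatorname{Re}\big(e^{iRx_1}h(t,Rx_3)\big).$$
Scaling, and averaging in $x_1$ for the lower bound, give at each time
$$\|[h]\|_{H^j}\le CR^{j-1/2}\|h\|_j,\qquad\|[h]\|_{L^2}\ge cR^{-1/2}\|h\|_{L^2(0,1)}.\tag{4.1}$$
The upper bound also holds with a derivative of $\chi$ in place of $\chi$. With $v$ evaluated at $(t,Rx_3)$, define
$$w_1=R^{-1}[v]+R^{-2}\operatorname{Re}\big(ie^{iRx_1}\nabla\chi\cdot\nu v\big)\,\nu^{-1}e_1,\qquad d_1=\varepsilon(w_1)_D-(1+\beta)[q].$$
The constraint in (3.3) says that $\nu:\mathbf e(v)=(1+\beta)\nu\cdot q$. Computing $\operatorname{div}(\nu w_1)$ therefore gives
$$\nu:d_1=R^{-2}\operatorname{Re}\big(ie^{iRx_1}\nabla\partial_1\chi\cdot\nu v\big).$$
By (4.1) and Lemma 5(i),
$$\|w_1\|_{H^3}+\|[q]\|_{H^2}+\|d_1\|_{H^2}\le PR^{3/2},\qquad\|\nu:d_1\|_{H^2}\le P,\tag{4.2}$$
$$\|\mathbb C\varepsilon(w_1)-[q]-[\tau]\|_{H^1}+\|\operatorname{div}[\tau]+R[g]\|_{L^2}\le P.\tag{4.3}$$

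Let $\vartheta(t)$ be smooth and nondecreasing, equal to $0$ for $t\le-2$ and to $1$ for $t\ge-1$. Put $\Lambda=1+\sup_{I\times(0,\infty)}|\rho|\le P$. We prescribe the plastic multiplier
$$\lambda=\alpha\big(\vartheta\Lambda\chi+[\rho]\big).$$
Since $\rho=0$ for $t\le0$, we have $\lambda\ge\alpha\vartheta\chi\ge0$. Also $\|\lambda\|_{H^2}\le P\alpha R^{3/2}$.

**Step 2: a fixed point.** For symmetric trace-free $d\in C^k(I;\mathcal A)$ define
$$\tilde p=\int_{-3}^t(\alpha\vartheta\Lambda\chi\,\nu+\lambda d),\qquad \tilde w=\nu^{-1}\mathcal R\Big((1+\beta)\,\nu:\tilde p-\alpha\,\nu:d_1-\tfrac12|d|^2\Big),$$
$$\Phi(d)=\alpha d_1+\varepsilon(\tilde w)_D-(1+\beta)\tilde p .$$
On the ball $\|d\|_{H^2}\le R^{-4}$, the algebra property and (4.2) give
$$\|\tilde w\|_{H^3}+\|\tilde p\|_{H^2}\le P\alpha.\tag{4.4}$$
Hence $\|\Phi(d)\|_{H^2}\le PR^{-9/2}\le R^{-4}$. The Lipschitz constant of $\Phi$ on this ball is at most $PR^{-4}\le\frac12$. Let $d$ be the fixed point.

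This fixed point is smooth in time. Indeed, at each time $d$ solves
$$d+\tfrac12\varepsilon(\nu^{-1}\mathcal R|d|^2)_D=H(t),$$
where $H$ is as smooth in time as $\tilde p$. Since $d$ is small, the implicit function theorem in $\mathcal A$ makes $d$ equally smooth. But $\tilde p$ has one more time derivative than $d$, so both are $C^\infty$.

Set $w=\alpha w_1+\tilde w$ and $p=\alpha[q]+\tilde p$. Then $d=\varepsilon(w)_D-(1+\beta)p$. For the pair $(x_3\mathbf c+w,p)$ we thus have
$$s=\nu+d,\qquad\dot p=\lambda\nu+\lambda d=\lambda s.$$

**Step 3: the yield condition.** By Lemma 7, $\nu:d=-\frac12|d|^2-\gamma(t)\psi$ for a scalar $\gamma(t)$. Equivalently,
$$|s|^2=1-2\gamma\psi.$$
The supports of $\lambda$ and $\psi$ are disjoint, so $\lambda(1-|s|)=0$. It remains to show that $\gamma\ge0$. Since $\int\varepsilon(w)=0$, integration in space gives
$$\gamma=(1+\beta)\int\nu:p-\frac12\int|d|^2 .$$

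Put $\Theta(t)=\int_{-3}^t\vartheta$. We have $\nu(t):s(t')\ge\frac12-|d(t')|\ge\frac14$ for all $t,t'$. Therefore $\int\nu:p\ge c\alpha\Theta(t)$.

For $t\ge0$ we have $\Theta\ge1$ and $\int|d|^2\le R^{-2}\alpha$, so $\gamma\ge0$.

For $t\le0$ we have $d_1=0$, and the fixed point equation gives
$$\sup_{t'\le t}\|d(t')\|_{H^2}\le P\alpha\Theta(t)+\tfrac12\sup_{t'\le t}\|d(t')\|_{H^2}.$$
Thus $\int|d|^2\le P\alpha^2\Theta(t)$, and again $\gamma\ge0$. This also shows that $d,w,p$ vanish for $t\le-2$. Together with (4.2) and (4.4), we have proved (i).

**Step 4: the load and the lower bound.** Take $f^\flat=\alpha R[g]$. By (4.1), its norm is at most $C\omega$. By (4.3) and (4.4), the rest of the load has norm at most $P\alpha\le N^{-k}\omega$. This proves (ii).

Up to errors of size $P\alpha$ in $L^2$, the derivatives $\partial_3\sigma_{11}$, $\partial_3p_{33}$ and $\partial_3^2w_3$ equal
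$$\alpha R[\tau_{11}'],\qquad\sqrt{2/3}\;\alpha R[q_3'],\qquad\alpha R[v_3''].$$
Now (4.1) and Proposition 6 give (iii). ∎

Next we cut off the background and compress the evolution into unit time.

**Proposition 9.** *There is $A=A(k,\kappa,\beta)\ge1$ such that, for every large $N\in2\pi\mathbb N$, (1.1) has a solution $(u,p)\in C^\infty(\mathbb R;H^3\times H^2)$ in $\mathbb R^3_+$ with the following properties. It is supported in $|x|\le1/N$, has $u=0$ on $x_3=0$, vanishes for $t\le0$, and is constant in time for $t\ge1$. With $f$ its load,*
$$\|f\|_{C^k(\mathbb R;L^2)}\le CN^{-1/4},\qquad\mathcal N(u,p)(1)\ge cN^{1/4},\qquad\|(u,p)\|_{C^k(\mathbb R;H^3\times H^2)}\le N^A.$$

*Proof.* **The background.** Define the positive definite matrix $G(t)$ by
$$\xi\cdot G\xi=|(\mathbf c\odot\xi)_D|^2=\tfrac12|\mathbf c|^2|\xi|^2+\tfrac16(\mathbf c\cdot\xi)^2 .$$
Put $|x|_t=(x\cdot G^{-1}x)^{1/2}$. Since $n\cdot Gn=1$, we have $|x_3|\le|x|_t$.

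Choose a nonincreasing $\zeta\in C_c^\infty([0,\infty))$ with $\zeta=1$ near $0$ and $|r\zeta'(r)|\le1$. With $\varrho=N^{-2k-2}$, set
$$u_0=x_3\,\zeta(|x|_t/\varrho)\,\mathbf c(t).$$
Writing $r=|x|_t/\varrho$ and $\theta=x_3^2/|x|_t^2\in[0,1]$, we compute
$$|\varepsilon(u_0)_D|^2=(1-\theta)\,\zeta(r)^2+\theta\,\big(\zeta(r)+r\zeta'(r)\big)^2\le1.$$
So $(u_0,0)$ satisfies (1.1). It equals $(x_3\mathbf c,0)$ for $|x|\le c\varrho$ and vanishes for $|x|\ge C\varrho$. By scaling, its load has $C^k(L^2)$ norm at most $C\varrho^{1/2}$.

**Inserting copies.** Take $(w,p)$ and $\omega$ from Proposition 8. For an integer $M$ put $\ell=N^{-1/2}\omega^{-2}M^{-2}$. We can choose $M\le N^C$ such that $M\ell\le\varrho/N$. Add to $(u_0,0)$ the $M^2$ copies
$$\big(\ell\,w(t,(x-x_j)/\ell),\ \ p(t,(x-x_j)/\ell)\big),$$
where the points $x_j$ form a square grid of spacing $5\ell$ around the origin in $\{x_3=0\}$.

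The copies have disjoint supports, contained in the region where $u_0=x_3\mathbf c$. Hence the resulting pair $(\hat u,\hat p)$ satisfies (1.1) on $I$. Rescaling and summing multiplies the $L^2$ norms of the load and of the derivatives in $\mathcal N$ by
$$M\ell^{1/2}=N^{-1/4}\omega^{-1}.$$
In particular, $\mathcal N(\hat u,\hat p)(t_*)\ge cN^{1/4}$.

**Changing time.** Let $S$ be smooth and nondecreasing, with $S=0$ on $(-\infty,0]$ and $S=1$ on $[1,\infty)$. Put $t_1=\min\{t_0+2,t_*\}$ and
$$\mathcal T(t)=-3+(t_0+3)S(4t-1)+(t_1-t_0)S(4t-2)+(t_*-t_1)S(4t-3).$$
Our solution is
$$u(t)=S(4t)\,\hat u(\mathcal T(t)),\qquad p(t)=\hat p(\mathcal T(t)).$$
It is elastic for $t\le1/4$. For later times it satisfies (1.1) by rate independence.

The derivatives of $\mathcal T$ up to order $k$ are $O(N)$, and they are $O(1)$ on $[1/2,3/4]$. On either side of this interval, $f^\flat\circ\mathcal T$ is constant in time. Therefore
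$$\|f\|_{C^k(L^2)}\le CN^k\varrho^{1/2}+CM\ell^{1/2}\big(\omega+N^k\cdot N^{-k}\omega\big)\le CN^{-1/4}.$$
The last bound in the proposition holds because $M$, $\ell^{-1}$ and $\varrho^{-1}$ are bounded by powers of $N$. ∎

## 5. Proofs of Theorem 1 and Corollary 2

Choose disjoint half-balls $B_j\subset\Omega$, centred on the flat boundary and shrinking to the origin. In $B_j$ place a translate $(u_j,p_j)$ of a solution from Proposition 9, with a large parameter $N_j$ and with $t$ replaced by $jt$. Let $f_j$ be its load.

Suppose that $\sum\|f_j\|_{C^1(L^2)}<\infty$. Then $\sum(u_j,p_j)$ converges in $W^{1,\infty}(0,T;H^1_0\times L^2)$ by (1.3). Since the supports are disjoint, the sum is the solution of (1.1)–(1.2) for $f=\sum f_j$. At any time $t>0$, all terms with $j\ge1/t$ have reached their final state.

**Proof of (a).** For the $j$th term take $k=j$. Choose $N_j$ so large that $\|f_j\|_{C^j(L^2)}\le2^{-j}$ and the final value of $\mathcal N$ is at least $j$. Each $f_j$ is smooth in time, so $f\in C^\infty([0,T];L^2)$. For $t>0$, none of $\partial_3\sigma_{11}$, $\partial_3p_{33}$, $\partial_3^2u_3$ is in $L^2(\Omega)$.

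**Proof of (b).** Keep $k$ fixed and put $\delta=1/(8A+2)$. Interpolation between $L^2$ and $H^1$ gives
$$\|f_j\|_{C^k(H^\delta)}\le Cj^kN_j^{-(1-\delta)/4+A\delta}=Cj^kN_j^{-1/8}.$$
Let $\phi$ be any of $\sigma_{11}(t)$, $p_{33}(t)$, $\partial_3u_3(t)$. We have
$$\|\phi\|_{H^1(B_j)}^{1+\delta}\le C_j\|\phi\|_{H^{1-\delta}(B_j)}\|\phi\|_{H^2(B_j)}^{\delta},$$
with $C_j$ independent of $N_j$. For $j\ge1/t$, it follows that $\|\phi\|_{H^{1-\delta}(B_j)}\ge c_jN_j^{1/8}$. Choose $N_j$ so large that the loads are summable and these lower bounds tend to infinity.

**Proof of (c).** Let $\mathcal F$ be the Fréchet space of loads in (c), and put
$$\mathcal F_M=\{f\in\mathcal F:\ \|\sigma\|_{L^\infty(H^1)}\le M\}.$$
This set is closed, by continuous dependence and weak lower semicontinuity. We show that it has empty interior.

The operator $-\operatorname{div}\mathbb C\varepsilon$ is an isomorphism from $H^2\cap H^1_0$ onto $L^2$. Smooth fields that vanish on $\partial\Omega$ and near the origin are dense in $H^2\cap H^1_0$. Indeed, cutting off a smooth field with zero boundary values in a ball of radius $r$ around the origin changes it by $O(r^{1/2})$ in $H^2$. By polynomial approximation in time, the loads $-\operatorname{div}\mathbb C\varepsilon(w)$ are therefore dense in $\mathcal F$, where $w\in C^\infty([0,T]\times\bar\Omega)$ vanishes on $\partial\Omega$, at $t=0$, and near $x=0$.

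For such a load, $(w,0)$ is the solution on some interval $[0,T_1]$ with $T_1>0$. Add a solution from Proposition 9, supported where $w=0$ and rescaled to finish at $T_1$. Taking $k$ and then $N$ large, we change the load arbitrarily little in $\mathcal F$ and make $\|\sigma\|_{L^\infty(H^1)}>M$. Hence $\bigcup_{M\in\mathbb N}\mathcal F_M$ is meagre. ∎

**Proof of Corollary 2.** On a mesh element $E$, compare $\phi\in H^2(E)$ with the affine function having the same mean and the same mean gradient. Poincaré's inequality and shape regularity give
$$h\|\nabla\phi\|_{L^2(E)}\le C\operatorname{dist}_{L^2(E)}(\phi,\mathbb R)+Ch^2\|\nabla^2\phi\|_{L^2(E)}.$$
Apply this to $\sigma_{11}(t)$ on the elements meeting the support of the $j$th term, with $j\ge1/t$. For $h\le N_j^{-A}$ these elements lie in $\bar B_j$, provided $N_j$ was chosen large. Summing the squares, we obtain for large $j$
$$\operatorname{dist}_{L^2}(\sigma(t),S_h)\ge c\,hN_j^{1/4}\qquad\text{whenever }h\le N_j^{-A}.$$
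In case (a), the constants $A$ and $c$ may depend on $j$, and we choose $N_j$ so that $cN_j^{1/4}\ge j$. This proves the first claim. In case (b), take $h$ comparable to $N_j^{-A}$ and use $\delta<1/(4A)$. ∎

## 6. Proof of Theorem 3

Steps 1, 3 and 6 are versions of known arguments, included for completeness. The use of time shifts in the flow rule goes back to Frehse and Specovius-Neugebauer [FS]. The new exponents come from Steps 4 and 5, where one inequality controls both a difference and its time derivative.

**Step 1: tangential derivatives** (compare [AN, Kn]). Let $X$ be a smooth vector field tangent to $\partial\Omega$, with flow $\Phi_h$. Write $\delta\phi=\phi\circ\Phi_h-\phi$ and $e=\varepsilon(u)$. Monotonicity of the flow rule gives
$$\frac d{dt}\int W(\delta e,\delta z)\le\int\delta\sigma:\delta\dot e .$$
We have $\delta e=\varepsilon(\delta u)+R_h$, where $\|R_h\|_{W^{1,\infty}(L^2)}\le C|h|$ by (1.3).

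Define $\langle F_h,v\rangle=\int\delta\sigma:\varepsilon(v)$ for $v\in H^1_0$. Testing equilibrium with $v\circ\Phi_h^{-1}-v$ and changing variables gives $\|F_h\|_{W^{1,1}(H^{-1})}\le C|h|$.

Integrate the energy inequality in time, and integrate $\langle F_h,\delta\dot u\rangle$ by parts. By Korn's inequality, $M_h=\sup_t\|(\delta e,\delta z)\|_{L^2}$ satisfies $M_h^2\le C|h|(M_h+|h|)$. Thus $X\cdot\nabla$ maps each of $\nabla u,z,\sigma$ into $L^\infty(L^2)$. This includes interior regularity.

**Step 2: a regular combination.** Near $\partial\Omega$, let $n$ be the gradient of the distance to the boundary. Step 1 gives $\nabla u(I-n\otimes n)\in L^\infty(H^1)$ there. Together with equilibrium, it also gives $\sigma n\in L^\infty(H^1)$.

Consider the positive definite form $(a,z)\mapsto W(n\odot a,z)$ at $a=(\nabla u)n$. Its partial gradients equal $\sigma n$ and $-s$, up to terms in $L^\infty(H^1)$. Eliminating $a$, we find
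$$s+\mathsf L(x)z\in L^\infty(0,T;H^1),\tag{6.1}$$
where the Schur complement $\mathsf L$ is smooth, symmetric and uniformly positive definite. Extend $\mathsf L$ to $\bar\Omega$ with these properties. By interior regularity, (6.1) holds in all of $\Omega$.

**Step 3: time shifts.** Give $Y=H^1_0\times L^2$ the Hilbert norm $\|(u,z)\|^2=2\int W(\varepsilon(u),z)$. Write $y=(u,z)$, let $g(t)\in Y$ represent the load, and put $\xi=g-y$. By equilibrium, $(\xi,\tilde y)=\int s\cdot\tilde z$ for every $\tilde y=(\tilde u,\tilde z)\in Y$.

Fix $T'\in(0,T]$ and extend all fields constantly outside $[0,T']$. Then $\dot y$ is bounded and $\dot g$ has bounded variation on $\mathbb R$, uniformly in $T'$. Write $\Delta_r\phi=\phi(\cdot+r)-\phi$ for time differences, and define
$$J(r)=\int_{\mathbb R}\int_\Omega\dot z(t)\cdot\big(s(t)-s(t+r)\big)=-\int_{\mathbb R}(\dot y,\Delta_r\xi).$$
The first integrand is pointwise nonnegative by (1.4). Moreover,
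$$J(r)+J(-r)=\int(\Delta_r\dot y,\Delta_r\xi)=-\int(\Delta_ry,\Delta_r\dot g)\le Cr^2 .$$
Thus $0\le J(r)\le Cr^2$, and so $\int(\dot y,\dot\xi)=-J'(0)=0$. For $r>0$ it follows that
$$J(r)-J(-r)=\int_0^r\!\int_{\mathbb R}\big(\Delta_{r'}\dot y,\ \Delta_{r'}\dot g-\Delta_{r'}\dot y\big)\,dt\,dr'.$$
The term containing $\dot g$ is $O(r^2)$. Hence
$$\int_0^r\|\Delta_{r'}\dot y\|^2_{L^2(\mathbb R;Y)}\,dr'\le Cr^2.\tag{6.2}$$

We need two further facts. First, any two pairs $(z_i,s_i)$ obeying the flow rule satisfy, pointwise,
$$-(\dot z_1-\dot z_2)(t)\cdot(s_1-s_2)(t+r)\le\sum_{i=1}^2\dot z_i(t)\cdot\big(s_i(t)-s_i(t+r)\big).\tag{6.3}$$
To see this, test each flow rule at time $t$ with the other stress at time $t+r$.

Second, let $w$ be a Lipschitz function with values in a Hilbert space, zero for $t\le0$ and constant for $t\ge T'$. Writing $w(t+r)=w(t)+\int_0^r\dot w(t+r')\,dr'$, we get
$$\int_{\mathbb R}\big(\dot w(t),w(t+r)\big)\,dt=\tfrac12\|w(T')\|^2+r\|\dot w\|_{L^2}^2-\tfrac12\int_0^r\|\Delta_{r'}\dot w\|_{L^2}^2\,dr'.\tag{6.4}$$

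**Step 4: proof of (a).** For $h\in\mathbb R^d$, let $w=z(\cdot+h)-z$ on $\Omega\cap(\Omega-h)$. By (6.1),
$$s(\cdot+h)-s=-\mathsf Lw+O(|h|)\qquad\text{in }L^\infty(L^2).$$
Apply (6.4) in $L^2$ with weight $\mathsf L$. Estimate its left side by (6.3) and the bound on $J$, and its last term by (6.2). This gives
$$\tfrac12\|w(T')\|^2+r\|\dot w\|_{L^2}^2\le Cr^2+C|h|\,\|\dot w\|_{L^2}.$$
Choose $r=|h|^{2/3}$. Young's inequality yields
$$\|w(T')\|\le C|h|^{2/3},\qquad\|\dot w\|_{L^2}\le C|h|^{1/3}.$$
These are the assertions for $z$.

By linear elliptic regularity, the contribution of $f$ to $\nabla u$ lies in $W^{1,2}(0,T;H^1)$. The contribution of $z$ is given by a linear operator bounded on both $L^2$ and $H^1$. Since $B^\theta_{2,\infty}=(L^2,H^1)_{\theta,\infty}$, also for Hilbert-valued functions, the assertions for $\nabla u$ and $\sigma$ follow.

**Step 5: the spatial error.** Let $y_h=(u_h,z_h)$ be the time-continuous Galerkin solution in $V_h\times L^2$. It satisfies (1.4) pointwise, and Step 3 applies to it with the same constants. Put $w=y-y_h$. Let $\Pi$ be the $H^1$-orthogonal projection onto $V_h$. By Galerkin orthogonality,
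$$\big(\dot w(t),w(t+r)\big)=\int_\Omega(\sigma-\sigma_h)(t+r):\varepsilon(\dot u-\Pi\dot u)(t)-\int_\Omega(\dot z-\dot z_h)(t)\cdot(s-s_h)(t+r).$$
Integrate over $t\in\mathbb R$, and integrate the first term by parts in time. Then (6.2)–(6.4) give
$$\tfrac12\|w(T')\|^2+r\|\dot w\|_{L^2}^2\le Cr^2+C\eta\big(\|w(T')\|+\|\dot w\|_{L^2}\big).$$
Since $\eta\le C$, the choice $r=\eta^{2/3}$ gives $\|w(T')\|\le C\eta^{2/3}$.

By (a), we can split $z(t)=z_1+z_2$ with $\|z_1\|_{L^2}+h\|z_2\|_{H^1}\le Ch^{2/3}$. Linear elliptic regularity gives a corresponding splitting of $u(t)$ in $H^1_0$ and $H^2\cap H^1_0$. Under the approximation property in (b), this shows that $\eta\le Ch^{2/3}$.

**Step 6: the time error** (compare [Ba]). Work in $V_h\times L^2$ and drop the index $h$. Let hats denote piecewise affine interpolants of the discrete values. Write $\dot{\hat y}_i,\dot{\hat g}_i,\dot{\hat\xi}_i$ for their slopes on the $i$th step, with $\dot{\hat y}_0=0$.

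The discrete flow rule gives $(\dot{\hat y}_i,\dot{\hat\xi}_i)\ge0\ge(\dot{\hat y}_{i-1},\dot{\hat\xi}_i)$. Hence $\|\dot{\hat y}_i\|\le\|\dot{\hat g}_i\|\le C$, and summation by parts gives
$$\sum_i(\dot{\hat y}_i,\dot{\hat\xi}_i)\le\sum_i\big(\dot{\hat y}_i-\dot{\hat y}_{i-1},\ \dot{\hat g}_i-\dot{\hat y}_i\big)\le C.$$
Test the continuous flow rule with $\hat\xi(t)$ and the discrete one with $\xi(t)$. On the $i$th step we obtain
$$\tfrac12\tfrac d{dt}\|y-\hat y\|^2\le C\|g-\hat g\|+\Delta t\,(\dot{\hat y}_i,\dot{\hat\xi}_i).$$
Since $g\in W^{2,1}$, we have $\int_0^T\|g-\hat g\|\le C\Delta t^2$. Therefore $\|y-\hat y\|\le C\Delta t$, uniformly in $V_h$. Together with Step 5, this proves (b). ∎

## References

[AN] H.-D. Alber, S. Nesenenko, Local $H^1$-regularity and $H^{1/3-\delta}$-regularity up to the boundary in time dependent viscoplasticity, *Asymptot. Anal.* 63 (2009).

[Ba] S. Bartels, Quasi-optimal error estimates for implicit discretizations of rate-independent evolutions, *SIAM J. Numer. Anal.* 52 (2014).

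[BDS] R. Bianchini, A.-L. Dalibard, L. Saint-Raymond, Near-critical reflection of internal waves, arXiv:1902.06669.

[BFS] M. Bulíček, J. Frehse, M. Specovius-Neugebauer, Regularity results for two standard models in elasto-perfect-plasticity theory with hardening, *J. Convex Anal.* 28 (2021), 395–428; arXiv:2006.12277.

[FL] J. Frehse, D. Löbach, Regularity results for three-dimensional isotropic and kinematic hardening including boundary differentiability, *Math. Models Methods Appl. Sci.* 19 (2009); see also their 2011 sequel, as reported in [BFS].

[FS] J. Frehse, M. Specovius-Neugebauer, Fractional interior differentiability of the stress velocities to elastic plastic problems with hardening, *Boll. Unione Mat. Ital.* (2012).

[Ga] G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations*, 2nd ed., Springer, 2011.

[GKNT] P. Gruber, D. Knees, S. Nesenenko, M. Thomas, Analytical and numerical aspects of time-dependent models with internal variables, *ZAMM* 90 (2010); WIAS Preprint 1460.

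[HR] W. Han, B. D. Reddy, *Plasticity: Mathematical Theory and Numerical Analysis*, Springer, 1999.

[Kn] D. Knees, On global spatial regularity and convergence rates for time-dependent elasto-plasticity, *Math. Models Methods Appl. Sci.* 20 (2010); see also WIAS Preprints 1337 and 1395.

[NK] P. Neff, D. Knees, Regularity up to the boundary for nonlinear elliptic systems arising in time-incremental infinitesimal elasto-plasticity, *SIAM J. Math. Anal.* 40 (2008).

[Se1] G. A. Seregin, Differential properties of solutions of evolution variational inequalities in the theory of plasticity, *J. Math. Sci.* 72 (1994).

[Se2] G. A. Seregin, Remarks on the regularity up to the boundary for solutions to variational problems in plasticity theory, *J. Math. Sci.* 93 (1999).

[St] U. Stefanelli, A variational principle for hardening elastoplasticity, *SIAM J. Math. Anal.* 40 (2008); arXiv:0710.2425.
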